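\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathsf G}
\newcommand{\K}{\mathcal K}
\newcommand{\T}{\mathcal T}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\HH}{\mathbb H}
\newcommand{\W}{\mathbb W}
\newcommand{\VJ}{V_{\mathrm J}}
\newcommand{\VA}{V_{\mathrm A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{Critical well-posedness and stability for the 2D Peskin problem with junctions and anchors}
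\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study a finite network of elastic strings in a two-dimensional Stokes fluid. The strings may meet at junctions of any valence, may be anchored to a no-slip wall at any nonzero angle, and obey general tension laws. We prove local well-posedness in the critical Lipschitz class near every configuration with continuous, balanced stress. We also prove that strictly stable equilibria are exponentially stable and that, for analytic laws, all local energy minimizers are stable. In particular, small Lipschitz perturbations of an anchored circular arc give global solutions which converge to an arc.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Peskin introduced the \emph{immersed boundary method} to compute the flow of blood past the leaflets of a heart valve \cite{Pe}. Its basic mathematical model, the \emph{Peskin problem}, is an elastic string carried by the Stokes flow that it generates. Nearly all rigorous work on this model concerns one closed string in an unbounded fluid. The structures to which the method is applied are often of another kind: a leaflet is attached to a wall, and the films of a foam meet at junctions \cite{KLP}.

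Near a junction, two branches interact as strongly as each branch does with itself. The same is true of a string and the wall near an anchor. For one Hookean string anchored to a flat wall, Kandalam and Spirn \cite{KS} recently proved local well-posedness in weighted H\"older spaces, and listed critical regularity and global existence as open problems. For junctions we know of no well-posedness result.

In this paper we treat an arbitrary finite network, with junctions and anchors, for general tension laws. We obtain well-posedness at critical regularity, and global existence and convergence near stable equilibria. For the anchored string, this answers the first question of \cite{KS}, and answers the second for small perturbations of every equilibrium.

\subsection{Presentation of the problem}
Let $\Omega$ be the plane, a half-plane, or a bounded simply connected domain with smooth boundary. It is filled with a Stokes fluid of viscosity one. Let $\G$ be a finite graph without loops or isolated vertices, not necessarily connected. (A closed string is a cycle with two edges.) We identify each edge with $[0,1]$, write $I$ for the disjoint union of the closed edges, and denote by a prime the derivative along them. The vertex set $V$ is divided into \emph{junctions} $\VJ$ and \emph{anchors} $\VA$, with $\VA=\emptyset$ if $\Omega=\R^2$. Let $d$ be the minimum of $1$ and the path distance on $\G$, with $d(s,\emptyset)=1$.

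A \emph{configuration} is a Lipschitz map $X:\G\to\overline\Omega$ with $X(\VA)\subset\partial\Omega$ such that, for some $\kappa>0$,
\begin{equation}\label{chord}
|X(s)-X(s')|\ge\kappa\, d(s,s'),\qquad \dist(X(s),\partial\Omega)\ge\kappa\, d(s,\VA).
\end{equation}
Its \emph{stress} and its energy are
\[
\sigma=\Sigma(s,X'),\quad \Sigma(s,\xi):=\T(s,|\xi|)\frac{\xi}{|\xi|},\qquad E(X):=\int_I\int_1^{|X'(s)|}\T(s,\lambda)\,d\lambda\,ds .
\]
The tension $\T(s,\lambda)$ is measurable in $s\in I$ and $C^2$ in $\lambda>0$. For each compact $J\subset(0,\infty)$ we assume that
\begin{equation}\label{tension}
C_J^{-1}\le\T\le C_J,\qquad C_J^{-1}\le\partial_\lambda\T\le C_J,\qquad|\partial_\lambda^2\T|\le C_J\qquad\text{on }I\times J.
\end{equation}
We call $\T$ \emph{analytic} if it also extends, boundedly and holomorphically in $\lambda$, to a complex neighborhood of each $J$ that is independent of $s$. Hooke's law $\T=\lambda$ is an example.

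The equations of motion are
\begin{equation}\label{stokes}
-\Delta u+\nabla p=\int_I\sigma'(s)\,\delta(x-X(s))\,ds,\qquad\dv u=0,\qquad\partial_tX=u(X),
\end{equation}
with $u=0$ on $\partial\Omega$ and at infinity. They are coupled with the balance of forces
\begin{equation}\label{kirch}
\sum_{e\ni v}\pm\,\sigma_e(v)=0\qquad(v\in\VJ),
\end{equation}
where the sign is $+$ if the edge $e$ starts at $v$ and $-$ if it ends there. If $G_\Omega$ is the Green matrix of the Stokes system, then \eqref{stokes} becomes
\begin{equation}\label{main}
\partial_tX=S_X\sigma',\qquad S_Xf(s):=\int_IG_\Omega(X(s),X(s'))f(s')\,ds'.
\end{equation}
For homogeneous strings, the equation near a junction or a flat wall is invariant under $X\mapsto\lambda^{-1}X(\lambda s,\lambda t)$. The Lipschitz class is therefore \emph{critical}.

\subsection{Statement of the main results}
We write $\|\cdot\|$ and $\ip\cdot\cdot$ for the norm and inner product of $L^2=L^2(I;\R^2)$, and set
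\begin{align*}
\K&:=\{\varphi\in H^1(I;\R^2):\varphi\text{ satisfies \eqref{kirch}}\},\\
\HH&:=\{h\in H^1(I;\R^2):h\text{ is continuous on }\G,\ h=0\text{ on }\VA\},\\
\W&:=\{h\in\HH:h'\in L^\infty\},\qquad\|h\|_\W:=\|h\|_{L^\infty}+\|h'\|_{L^\infty}.
\end{align*}
The spaces $\K$ and $\HH$ carry the $H^1$ norm. A configuration is \emph{regular} if its stress is continuous on each closed edge and satisfies \eqref{kirch}. A \emph{solution} on $[0,T]$ with datum $X_0$ is a family of configurations satisfying \eqref{main} on $(0,T)$, with $X(0)=X_0$ and
\[
X-X_0\in C([0,T];L^2)\cap C((0,T];\W),\qquad\sigma\in L^4_{\rm loc}((0,T];\K).
\]
Since $\sigma$ is then continuous in time with values in $L^\infty$, a solution is regular at every positive time.

\begin{theorem}\label{thm:local}
Let $X_*$ be a regular configuration. There are $\eps_0>0$ and $C_0>1$ such that for each $\eps\in(0,\eps_0]$ there is $T\in(0,1]$ with the following property. Every $X_0\in X_*+\W$ with $\|X_0-X_*\|_\W\le\eps$ is the datum of a solution on $[0,T]$ with $\sup_t\|X(t)-X_*\|_\W\le C_0\eps$. On each $[0,T']\subset[0,T]$, it is the only solution that stays within $C_0\eps_0$ of $X_*$ in $\W$. Two such solutions satisfy
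\begin{equation}\label{lip}
\sup_{0\le t\le T}\|X(t)-\widetilde X(t)\|_\W\le C_0\|X_0-\widetilde X_0\|_\W .
\end{equation}
Every regular datum has a unique maximal solution that is continuous in $\W$ up to $t=0$. If its lifespan is finite, then $X(t)$ has no regular limit point in $\W$ as $t$ tends to the lifespan.
\end{theorem}

\begin{remark}
The reference $X_*$ need not be close to an equilibrium. The datum $X_0$ may have infinitely many small corners and small jumps of the stretch, and it may violate \eqref{kirch} by a small amount. For $t>0$ the edges are $C^1$ arcs and the junctions are balanced.
\end{remark}

The components $\omega_0,\dots,\omega_m$ of $\Omega\setminus X(\G)$ are the \emph{cells}, labeled so that $\omega_1,\dots,\omega_m$ are bounded. Their areas $a(X)=(|\omega_1|,\dots,|\omega_m|)$ are conserved. An \emph{equilibrium} is a configuration $X_*$ with $\sigma_*\in\K$ and $S_{X_*}\sigma_*'=0$. We will see that this means $DE(X_*)=p_*\cdot Da(X_*)$ for some $p_*\in\R^m$. Each edge is then a segment or a circular arc, with constant tension $\T_e$.

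Let $\mathfrak r(X)$ be the space of those $h\in\HH$ which, on each component of $\G$, have the form $c+c'X^\perp$ with constants $c\in\R^2$, $c'\in\R$. These are the infinitesimal rigid motions that fix the anchors. We say that $X_*$ is \emph{strictly stable} if
\begin{equation}\label{Q}
Q[h]:=D^2E(X_*)[h,h]-p_*\cdot D^2a(X_*)[h,h]>0\quad\text{for all }h\in\HH\setminus\mathfrak r(X_*)\text{ with }Da(X_*)h=0 .
\end{equation}

\begin{theorem}\label{thm:exp}
Let $X_*$ be a strictly stable equilibrium. If $\eps=\|X_0-X_*\|_\W$ is small enough, then the solution is global, and there is an equilibrium $X_\infty$ with $a(X_\infty)=a(X_0)$ such that
\[
\|X(t)-X_\infty\|_\W\le C\eps^{1/8}e^{-ct}\qquad(t\ge0).
\]
The constants $C,c>0$ do not depend on $X_0$.
\end{theorem}

For analytic laws no nondegeneracy is needed.

\begin{theorem}\label{thm:analytic}
Let $\T$ be analytic.
\begin{enumerate}
\item[(i)] Let $X_*$ be an equilibrium that minimizes $E$ among $\W$-close configurations with the same areas. If $a(X_0)=a(X_*)$ and $\|X_0-X_*\|_\W$ is small enough, then the solution is global and converges in $\W$ to an equilibrium. Moreover, $\sup_t\|X(t)-X_*\|_\W\to0$ as $X_0\to X_*$.
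\item[(ii)] If a global solution has a regular limit point in $\W$ as $t\to\infty$, then this point is an equilibrium and the solution converges to it.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
For every law satisfying \eqref{tension}, Theorem~\ref{thm:exp} applies to
\begin{enumerate}
\item[(a)] every equilibrium whose edges are all straight;
\item[(b)] every equilibrium of one string anchored at both ends, whatever the opening angle of the arc, and every equilibrium of one closed string without anchors.
\end{enumerate}
For analytic laws, Theorem~\ref{thm:analytic}(i) applies to every equilibrium that locally minimizes the weighted length $\sum_e\T_e\,\mathrm{length}(X(e))$ at fixed areas.
\end{corollary}

\begin{remark}
The last case includes the standard double and triple bubbles with equal tensions, which minimize length by \cite{FABHZ} and \cite{Wi}.
\end{remark}

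\begin{remark}
All cells have the same viscosity, and free ends are excluded, since \eqref{kirch} would force the tension to vanish there. We make no claim of global existence far from equilibrium.
\end{remark}

\subsection{Historical considerations}
The analysis of the closed Hookean string began with Lin and Tong \cite{LT} and Mori, Rodenberg and Spirn \cite{MRS}, who proved subcritical well-posedness and stability of circles. Critical spaces were reached in \cite{GMS,CN}, and Tong and Wei \cite{TW} proved global existence under a geometric condition. For nonlinear laws, Cameron and Strain \cite{CS} obtained critical local well-posedness. Garc\'ia-Ju\'arez and Haziot \cite{GH} proved stability of circles under perturbations with small corners, and Chen, Hu and Nguyen \cite{CHN} developed a critical Schauder theory in two and three dimensions. Critical stability of spheres is proved in \cite{GHKMZ}. These works treat closed interfaces, whose leading operator is locally a Fourier multiplier.

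Much less is known for other geometries. Besides \cite{KS}, we mention Zhou's work \cite{Zh} on an open inextensible filament with bending stiffness. Junctions have been studied extensively for curvature flow \cite{MNPS}, where the equation is local and the branches interact only through boundary conditions.

We do not compute the leading operator at a vertex. We show instead that, acting on the stress, the full operator of a regular configuration is self-adjoint with domain $\K$. This rests on the $L^2$ theory of the Stokes system in Lipschitz domains \cite{FKV,MW}. Its dependence on the configuration is controlled by the theorems of Coifman, McIntosh and Meyer \cite{CMM} and Coifman, David and Meyer \cite{CDM}. The quasilinear problem is then solved by a contraction in scale-invariant norms, as in \cite{KL} for geometric flows and in \cite{GH} for the closed string; our norms are localized like those of \cite{KL}. The convergence proof follows Simon's method \cite{Si}, with a reduction in two norms as in \cite{Ch,FM}.

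\subsection{Outline}
Section~\ref{sec:linear} treats the kernels and the linearized operator. Section~\ref{sec:est} contains the scale-invariant linear estimate, and Section~\ref{sec:fixed} the proof of Theorem~\ref{thm:local}. The remaining results are proved in Section~\ref{sec:long}.

\section{Study of the linear problem}\label{sec:linear}

\subsection{Preliminaries}
We use $\xi^\perp=(-\xi_2,\xi_1)$ and $\xi\wedge\eta=\xi^\perp\cdot\eta$. Integration by parts gives
\begin{equation}\label{ibp}
\ip{\varphi'}{h}=-\ip{\varphi}{h'}\qquad(\varphi\in\K,\ h\in\HH).
\end{equation}
Each space is characterized by this identity. If $\varphi,f\in L^2$ and $\ip fh=-\ip\varphi{h'}$ for all $h\in\W$, then $\varphi\in\K$ and $\varphi'=f$. If $h,y\in L^2$ and $\ip{\varphi'}h=-\ip\varphi y$ for all $\varphi\in\K$, then $h\in\HH$ and $h'=y$.

For $Z\in\W$ we have
\begin{equation}\label{Z}
|Z(s)-Z(s')|\le2\|Z\|_\W\,d(s,s'),\qquad|Z(s)|\le\|Z\|_\W\,d(s,\VA).
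\end{equation}
Hence a small ball $\B\subset X_*+\W$ around a configuration $X_*$ consists of configurations with a uniform constant in \eqref{chord}. We shrink $\B$ when needed. Constants may depend on $\Omega$, $\G$, $\T$ and $X_*$, and $A_1\lesssim A_2$ means $A_1\le CA_2$.

Let $G(z)=\frac1{4\pi}(-\log|z|\,\mathrm{Id}+z\otimes z/|z|^2)$ be the Stokeslet, and write $G_\Omega(x,y)=G(x-y)+H(x,y)$. In the plane $H=0$. The matrix $G_\Omega$ satisfies $G_\Omega(x,y)=G_\Omega(y,x)^T$. Off the diagonal it is smooth up to the wall, where it vanishes.

\begin{lemma}\label{lem:green}
Let $\Omega\neq\R^2$ and $\delta(x,y)=|x-y|+\dist(x,\partial\Omega)+\dist(y,\partial\Omega)$. On bounded sets,
\[
|H|\lesssim1+|\log\delta|,\qquad|\nabla_{x,y}^kH|\lesssim\delta^{-k}\quad(k=1,2,3).
\]
\end{lemma}

\begin{proof}
Using a stream function, $G_\Omega=\nabla_x^\perp\otimes\nabla_y^\perp\mathcal G$, where $\mathcal G$ is the Dirichlet Green function of $\Delta^2$. Put $\mathcal H=\mathcal G-\frac1{8\pi}|x-y|^2\log|x-y|$. Then $H=\nabla_x^\perp\otimes\nabla_y^\perp\mathcal H$ up to a constant. In the half-plane $\{x_2>0\}$,
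\[
8\pi\mathcal H=2x_2y_2-|x-y|^2\log|x-y^*|,\qquad y^*=(y_1,-y_2),
\]
and $|x-y^*|$ is comparable to $\delta$. This gives the claim.

In a bounded smooth domain, Krasovski\u\i's estimates \cite{Kr} (see also \cite{DS}) state that $|\nabla_{x,y}^2\mathcal G|\lesssim1+|\log|x-y||$ and $|\nabla^{k+2}_{x,y}\mathcal G|\lesssim|x-y|^{-k}$ for $k\ge1$. Let $r=\dist(y,\partial\Omega)$. If $|x-y|\ge r/4$, then $\delta\le10|x-y|$ and the claim follows. If $|x-y|<r/4$, then $\delta$ is comparable to $r$. Each derivative of $\mathcal H$ is biharmonic in $x$ on the disc $|x-y|<r$. It is therefore bounded on $|x-y|<r/4$ by a constant times its supremum on $r/4\le|x-y|\le3r/4$.
\end{proof}

\subsection{Analysis of the kernels}
For $\varphi\in\K$ we define
\[
U_X\varphi:=S_X\varphi',\qquad M_X\varphi:=-(S_X\varphi')'.
\]
Thus \eqref{main} reads $\partial_tX=U_X\sigma$, and it implies $\partial_tX'=-M_X\sigma$.

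We use the following result of \cite{CMM,CDM}. If $\Xi:\R\to\R^n$ is Lipschitz and $F\in C_c^\infty(\R^n)$, then the kernels
\begin{equation}\label{cdm}
\frac1{s-s'}\,F\Big(\frac{\Xi(s)-\Xi(s')}{s-s'}\Big),
\end{equation}
truncated to $|s-s'|>\ell$, define operators on $L^2(\R)$ whose norms are bounded in terms of $F$ and $\|\Xi'\|_{L^\infty}$ only.

\begin{lemma}\label{lem:kernel}
Let $X,\widetilde X\in\B$. Let $S$ denote either $S_X$ or $(S_X-S_{\widetilde X})/\|X-\widetilde X\|_\W$, and let $U,M$ be the corresponding operators. With uniform constants:
\begin{enumerate}
\item[(i)] $S:L^2\to\HH$ is bounded, and so $\|M\varphi\|\lesssim\|\varphi'\|$;
\item[(ii)] $U$ extends boundedly to $L^2$, and $\ip{U\tau}{\varphi'}=\ip\tau{M\varphi}$ for $\tau\in L^2$, $\varphi\in\K$;
\item[(iii)] $\|M(\rho\varphi)-\rho M\varphi\|\lesssim\mathrm{Lip}(\rho)\|\varphi\|$ for $\varphi\in\K$ and Lipschitz $\rho:(\G,d)\to\R$.
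\end{enumerate}
\end{lemma}

\begin{proof}
Let $k$ be the kernel of $S$ and assume $\mathrm{Lip}(\rho)\le1$. Write $\Delta f=f(s)-f(s')$. In the second case, $k$ is the average over $\theta\in[0,1]$ of
\[
\nabla G(\Delta X_\theta)\Delta Z+\nabla_xH\,Z(s)+\nabla_yH\,Z(s'),\qquad Z=\frac{X-\widetilde X}{\|X-\widetilde X\|_\W},
\]
where $X_\theta=\theta X+(1-\theta)\widetilde X$ and $H$ is evaluated at $(X_\theta(s),X_\theta(s'))$. We claim that
\begin{equation}\label{two}
\partial_sk\qquad\text{and}\qquad\Delta\rho\;\partial_s\partial_{s'}k
\end{equation}
define uniformly bounded operators on $L^2$ after the set $|s-s'|<\ell$ is removed from each edge.

Consider first the terms containing $G$, with $s,s'$ on the same edge. We have $\nabla^jG(tz)=t^{-j}\nabla^jG(z)$ for $j\ge1$ and all real $t\ne0$. Each term is therefore a kernel \eqref{cdm} with $\Xi=(X_\theta,Z,\rho)$, multiplied by a bounded function of $s$ and one of $s'$. By \eqref{chord}, $F$ may be cut off to have compact support away from its singularity.

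For $s,s'$ on different edges, these terms are $O(1/d(s,s'))$, and $d(s,s')\ge d(s,V)+d(s',V)$. The terms containing $H$ are $O(1/\delta)$ by Lemma~\ref{lem:green} and \eqref{Z}, because
\[
\delta(X_\theta(s),X_\theta(s'))\gtrsim d(s,s')+d(s,\VA)+d(s',\VA).
\]
In both cases we obtain the majorant $C/(d(s,V)+d(s',V))$, which is bounded on $L^2$ by Hilbert's inequality. This proves the claim.

(i) Since $|k|\lesssim1+|\log d(s,s')|$, the function $Sf$ is continuous on $\G$, vanishes on $\VA$, and is bounded by $C\|f\|$. The terms with the majorant above can be differentiated under the integral. The remaining part of $k$ is a multiple of $\log|s-s'|$, which gives a Hilbert transform, plus a bounded kernel $\widetilde k$. The derivative of $\int_{|s-s'|>\ell}\widetilde kf\,ds'$ consists of a truncated singular integral as above and two terms bounded by $C|f(s\pm\ell)|$. Letting $\ell\to0$ proves (i).

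(ii) The operator $S$ is symmetric on $L^2$. By \eqref{ibp}, $\ip{U\tau}f=-\ip\tau{(Sf)'}$ for $\tau\in\K$. Both assertions follow from (i) and the density of $\K$ in $L^2$.

(iii) Differentiating $S(\rho\varphi')-\rho S\varphi'=-\int k\,\Delta\rho\,\varphi'(s')\,ds'$ under the integral gives
\[
M(\rho\varphi)-\rho M\varphi=-(S(\rho'\varphi))'+\int_I\partial_sk\;\Delta\rho\;\varphi'(s')\,ds'.
\]
The first term is controlled by (i). The second has a bounded kernel. Fix $s$ inside an edge, remove the interval $|s'-s|<\ell$ with $\ell<d(s,V)$, and integrate by parts in $s'$. There is no contribution from the junctions, by \eqref{kirch}, or from the anchors, where $\partial_sk(s,\cdot)$ vanishes. The terms at $s'=s\pm\ell$ are bounded by $C|\varphi(s\pm\ell)|$. What remains are truncations of the kernels \eqref{two}, applied to $\rho'\varphi$ and $\varphi$. Fatou's lemma completes the proof.
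\end{proof}

\subsection{The linearized operator}
In this subsection $X$ is regular and $\Gamma=X(\G)$. Since $X'/|X'|=\sigma/|\sigma|$, the edges are $C^1$ arcs. By \eqref{chord} they meet each other and the wall at nonzero angles. Every junction has valence at least two, because $\sigma\ne0$. Hence $\Gamma\cup\partial\Omega$ cuts each small disc centered on $\Gamma$ into Lipschitz sectors.

Let $\chi_j$ be the function on $I$ which equals, on each edge, the value of $1_{\omega_j}$ on the left minus its value on the right. Put $n_j=-\chi_jX'^\perp$. If $\phi\in H^1(\Omega)$ vanishes on the wall, then
\begin{equation}\label{flux}
\int_{\omega_j}\dv\phi=\ip{n_j}{\phi\circ X}\qquad(1\le j\le m).
\end{equation}
The jumps of $1_{\omega_j}$ around a junction add up to zero. Thus $\chi_j$ satisfies \eqref{kirch}, and $\chi_jX^\perp\in\K$. The $n_j$ are linearly independent: if $\sum_{j\ge1}c_j1_{\omega_j}$ has no jumps, it is constant, and it vanishes on $\omega_0$.

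Let $\mathcal U$ be the space of divergence-free fields $\phi\in H^1_{\rm loc}(\overline\Omega)$ with $\nabla\phi\in L^2(\Omega)$, $\phi=0$ on $\partial\Omega$ and $\phi\circ X\in\HH$. For $\varphi\in\K$, the velocity $u_\varphi=\int_IG_\Omega(\cdot,X(s))\varphi'(s)\,ds$ belongs to $\mathcal U$ and satisfies
\begin{equation}\label{weak}
\int_\Omega\nabla u_\varphi:\nabla\phi=\ip{\varphi'}{\phi\circ X}\qquad(\phi\in\mathcal U).
\end{equation}
In the plane we use here that $\int_I\varphi'=0$, which also makes $u_\varphi$ vanish at infinity.

\begin{lemma}\label{lem:ext}
If $h\in\W$ and $\ip{n_j}h=0$ for $1\le j\le m$, then $h=\phi\circ X$ for some $\phi\in\mathcal U$ with bounded support.
\end{lemma}

\begin{proof}
By \eqref{chord}, the function equal to $h\circ X^{-1}$ on $\Gamma$ and to $0$ on $\partial\Omega$ is Lipschitz. Extend it to a Lipschitz field with bounded support. By \eqref{flux} its divergence has zero integral on $\omega_1,\dots,\omega_m$, and hence also on $\omega_0$. Each cell, intersected with a large disc, is a bounded domain with the cone property. On such a domain every $L^2$ function of mean zero is the divergence of an $H^1_0$ field \cite[Theorem III.3.1]{Ga}. Subtract these fields.
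\end{proof}

We also need the following consequence of the solvability of the $L^2$ regularity problem \cite{FKV,MW}; the planar case is covered by \cite{MW}. Let $D\subset\R^2$ be a bounded Lipschitz domain, and let $(u,p)\in H^1(D)\times L^2(D)$ solve the homogeneous Stokes system. If $u|_{\partial D}\in H^1(\partial D)$, then there is $f_D\in L^2(\partial D)$ with
\begin{equation}\label{reg}
\int_D(\nabla u:\nabla\phi-p\dv\phi)=\int_{\partial D}f_D\cdot\phi\qquad(\phi\in H^1(D)).
\end{equation}

\begin{proposition}\label{prop:sa}
The operator $M_X$ with domain $\K$ is self-adjoint and nonnegative on $L^2$, with compact resolvent, and
\begin{equation}\label{ell}
\|\varphi'\|\lesssim\|M_X\varphi\|+\|\varphi\|,\qquad\ip{M_X\varphi}\varphi=\int_\Omega|\nabla u_\varphi|^2 .
\end{equation}
Its kernel is
\begin{equation}\label{ker}
\ker M_X=\{\varphi\in\K:\varphi'=0\}\oplus\operatorname{span}\{\chi_jX^\perp:1\le j\le m\},
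\end{equation}
and $U_X$ vanishes on this kernel.
\end{proposition}

\begin{proof}
By \eqref{ibp} and \eqref{weak}, $\ip{M_X\varphi}\psi=\int\nabla u_\varphi:\nabla u_\psi$. So $M_X$ is symmetric and nonnegative. We show that $M_X+1:\K\to L^2$ is onto. Self-adjointness, the estimate in \eqref{ell} and compactness then follow from the open mapping theorem and the compact embedding $\K\subset L^2$.

Let $g\in L^2$. The space $\mathcal U$, taken modulo constants if $\Omega=\R^2$, is a Hilbert space for the squared norm $\int|\nabla\phi|^2+\|(\phi\circ X)'\|^2$. So there is $u\in\mathcal U$ such that, with $\varphi:=g+(u\circ X)'\in L^2$,
\begin{equation}\label{lm}
\int_\Omega\nabla u:\nabla\phi+\ip\varphi{(\phi\circ X)'}=0\qquad(\phi\in\mathcal U).
\end{equation}
In each cell, $u$ solves the homogeneous Stokes system with some pressure $p$, which is square integrable on bounded Lipschitz subdomains.

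Fix a point of $\Gamma$. For almost every small radius, $u$ is of class $H^1$ on the circle around that point. Let $D$ be one of the sectors of the corresponding disc. The trace of $u$ is $H^1$ on each of the three sides of $D$. It has no jump at the corners, because it lies in $H^{1/2}(\partial D)$. Thus \eqref{reg} applies to $D$. Adding over the sectors and using a partition of unity, we find $f\in L^2$ with
\[
\int_\Omega\nabla u:\nabla\phi=\ip f{\phi\circ X}\qquad\text{for all }\phi\in\mathcal U\text{ with bounded support}.
\]

By \eqref{lm} and Lemma~\ref{lem:ext}, the functional $h\mapsto\ip\varphi{h'}+\ip fh$ on $\W$ vanishes whenever all $\ip{n_j}h$ do. It is therefore a linear combination of the $\ip{n_j}\cdot$. The characterization after \eqref{ibp} gives $\varphi\in\K$. Comparing \eqref{lm} with \eqref{weak} now yields $\nabla u=\nabla u_\varphi$. Hence $(u\circ X)'=-M_X\varphi$, that is, $\varphi+M_X\varphi=g$.

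Finally, $M_X\varphi=0$ if and only if $u_\varphi=0$. By \eqref{weak}, \eqref{flux} and Lemma~\ref{lem:ext}, this holds if and only if $\varphi'\in\operatorname{span}\{n_j\}$, which is \eqref{ker}.
\end{proof}

\section{Scale-invariant estimates}\label{sec:est}

Fix a regular configuration $X_*$, and write $M_*=M_{X_*}$ and $U_*=U_{X_*}$. With $\mathbf t=X_*'/|X_*'|$, let
\begin{equation}\label{B}
B(s):=\partial_\xi\Sigma(s,X_*')=\partial_\lambda\T\;\mathbf t\otimes\mathbf t+\frac{\T}{|X_*'|}\,\mathbf t^\perp\otimes\mathbf t^\perp .
\end{equation}
This matrix is symmetric, bounded and uniformly positive. By Proposition~\ref{prop:sa}, $A:=BM_*$ is self-adjoint and nonnegative for the inner product $\ip{B^{-1}\cdot}\cdot$, with domain $\K$.

Let $0<r\le1$, $F\in L^4(0,r;L^2)$ and $v(t)=\int_0^te^{-(t-t')A}F(t')\,dt'$. Then
\begin{equation}\label{mr}
\|\partial_tv\|_{L^4(0,r;L^2)}+\|v\|_{L^4(0,r;\K)}+r^{-1/4}\|v\|_{C([0,r];L^\infty)}\lesssim\|F\|_{L^4(0,r;L^2)} .
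\end{equation}
The first two bounds are de Simon's theorem \cite{dS}: generators of analytic semigroups on a Hilbert space have maximal $L^q$ regularity for $1<q<\infty$. For the third, the inequality
\begin{equation}\label{agmon}
\|\varphi\|_{L^\infty}^2\lesssim\|\varphi\|\,\|\varphi\|_\K
\end{equation}
gives $\|e^{-tA}\|_{L^2\to L^\infty}\lesssim t^{-1/2}$ for $t\le1$, and we apply H\"older's inequality. Continuity in time follows by applying the same bound to differences of time translates.

\subsection{The norms}
For $x\in\G$ and $0<r\le1$ let
\[
w=w_{x,r}:=\big(1+d(\cdot,x)/r\big)^{-1}.
\]
We have $r/2\le w\le1$, $|w'|\le w/r$, $\|w\|\lesssim r^{1/2}$ and $w_{x,r}\le2w_{x,r/2}$. The reciprocal $1/w$ has Lipschitz constant at most $1/r$. Apply Lemma~\ref{lem:kernel}(iii) with $\rho=1/w$ and $\varphi=w\psi$. For every $M$ as in that lemma, we obtain
\begin{equation}\label{comm}
\|M\psi-w^{-1}M(w\psi)\|\lesssim r^{-1}\|w\psi\|\qquad(\psi\in\K).
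\end{equation}

Let $0<T\le1$. From now on, constants are independent of $T$, $x$ and $r$. Set
\[
[f]:=\sup_{x\in\G,\ 0<r\le T}r^{1/4}\|w_{x,r}f\|_{L^4(r/2,r;L^2)},\qquad\|\psi\|_r:=\|\psi'\|+r^{-1}\|\psi\| .
\]
The seminorm $[f]$ is finite, for example, when $|f|\lesssim1/t$. We let $Z_T$ be the Banach space of $\tau\in C((0,T];L^\infty)\cap L^4_{\rm loc}((0,T];\K)$ for which
\[
\|\tau\|_Z:=\|\tau\|_{L^\infty_{t,s}}+[\tau']+[\partial_t\tau]<\infty .
\]
Forcing terms $g\in L^4_{\rm loc}((0,T];\HH)$ are measured by
\[
\|g\|_N:=[g']+T\esssup_t\|g(t)\|+\esssup_t\ \sup_{x,\ r\le T,\ 0\ne\psi\in\K}\frac{|\ip{g(t)}{(w_{x,r}\psi)'}|}{r^{1/2}\|\psi\|_r}.
\]
The last term records that $g'$ is a derivative. It is needed because $[g']$ alone allows a logarithmic divergence at $t=0$.

\begin{lemma}\label{lem:force}
Let $X,\widetilde X\in C((0,T];\B)$, $\tau\in Z_T$, and let $\bar\sigma\in\K$ be independent of time. Then
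\begin{align*}
\|U_X(\bar\sigma+\tau)\|_N&\lesssim T^{1/2}\|\bar\sigma'\|+\|\tau\|_Z,\\
\|(U_X-U_{\widetilde X})(\bar\sigma+\tau)\|_N&\lesssim\big(T^{1/2}\|\bar\sigma'\|+\|\tau\|_Z\big)\sup_t\|X-\widetilde X\|_\W .
\end{align*}
\end{lemma}

\begin{proof}
At each time let $U,M$ be as in Lemma~\ref{lem:kernel}. By that lemma and \eqref{comm}, we have $\|U\tau\|\lesssim\|\tau\|_{L^\infty}$ and
\begin{gather*}
\|w(U\tau)'\|=\|wM\tau\|\lesssim\|w\tau'\|+r^{-1/2}\|\tau\|_{L^\infty},\\
|\ip{U\tau}{(w\psi)'}|=|\ip{w\tau}{w^{-1}M(w\psi)}|\lesssim r^{1/2}\|\tau\|_{L^\infty}\|\psi\|_r .
\end{gather*}
These give the bounds for $\tau$. For $g=U\bar\sigma$ we use $\|g\|_\HH\lesssim\|\bar\sigma'\|$ and $|\ip g{(w\psi)'}|\le r\|g'\|\,\|\psi\|_r$.
\end{proof}

\subsection{The linear evolution}
We consider the following problem for a displacement $Y$, with values in $\HH$, and a stress $\tau$:
\begin{equation}\label{lin}
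Y(t)=Y_0+\int_0^t(U_*\tau+g)\,dt',\qquad Y'=B^{-1}\tau+R .
\end{equation}

\begin{proposition}\label{prop:lin}
Let $Y_0\in\W$ and $R\in C((0,T];L^\infty)$, and suppose that
\[
\mathfrak m:=\|Y_0\|_\W+\|R\|_{L^\infty_{t,s}}+[\partial_tR]+\|g\|_N<\infty .
\]
Then \eqref{lin} has a unique solution with $\tau\in L^2(0,T;L^2)$. It satisfies $Y\in C((0,T];\W)$, $\tau\in Z_T$ and
\[
\sup_t\|Y(t)\|_\W+\|\tau\|_Z\lesssim\mathfrak m .
\]
\end{proposition}

\begin{proof}
\emph{Step 1: existence and uniqueness.} By Lemma~\ref{lem:kernel}(ii) and the characterization of $\HH$, \eqref{lin} is equivalent to the following problem for $y=Y'$, with $\tau=B(y-R)$ and $y(0)=Y_0'$:
\begin{equation}\label{wk}
\frac d{dt}\ip y\varphi+\ip\tau{M_*\varphi}=-\ip g{\varphi'}\qquad(\varphi\in\K).
\end{equation}
Let $\Lambda_r=M_*+1/r$. By \eqref{ell}, $\|\psi\|_r\lesssim\|\Lambda_r\psi\|$ uniformly in $r\le1$. Writing $\varphi=\Lambda_1^{-1}v$ turns \eqref{wk} into a variational parabolic problem. Its form domain is $L^2$, its pivot norm is $\|\Lambda_1^{-1/2}y\|$, and its form $\ip{By}{v-\Lambda_1^{-1}v}$ satisfies G\aa rding's inequality. Lions' theorem \cite[Chapter 3]{LM} gives a unique solution $y\in L^2(0,T;L^2)\cap H^1(0,T;\K^*)$.

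\emph{Step 2: a local $L^2$ bound.} Fix $x$ and $r\le T$. Put $\psi=\Lambda_r^{-1}(wy)$ and $\mu(t)=\ip{wy}\psi$. Then
\[
\|\psi\|^2\le r\mu,\qquad\|\psi\|_r\lesssim\|wy\|,\qquad\mu(0)\le r\|wY_0'\|^2\lesssim r^2\mathfrak m^2 .
\]
Test \eqref{wk} with $w\psi$. Using \eqref{comm} and $M_*\psi=wy-\psi/r$, we get
\[
\tfrac12\dot\mu+\ip{w\tau}{wy}\lesssim r^{-1}\|w\tau\|\,\|\psi\|+\mathfrak m\,r^{1/2}\|wy\| .
\]
Since $w\tau=B(wy-wR)$ and $\|wR\|\lesssim r^{1/2}\mathfrak m$, it follows that
\[
\dot\mu+c\|wy\|^2\lesssim r^{-1}\mu+r\mathfrak m^2 .
\]
Gr\"onwall's inequality on $(0,r)$ gives
\begin{equation}\label{low}
\|w\tau\|_{L^2(0,r;L^2)}\lesssim r\mathfrak m .
\end{equation}

\emph{Step 3: smoothing.} Let $v=w\tau$. By \eqref{wk} and \eqref{comm}, for $t>0$ and $\psi\in\K$,
\[
\frac d{dt}\ip{B^{-1}v}\psi+\ip v{M_*\psi}=\ip f\psi,\qquad\text{where}\quad\|f\|\lesssim\|wg'\|+\|w\partial_tR\|+r^{-1}\|v\| .
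\]
Let $\eta(t)$ be a cutoff that vanishes near $t=0$, with $|\dot\eta|\lesssim1/r$. Testing with the eigenfunctions of $A$ shows that $\eta v$ is the Duhamel integral of $F=\eta Bf+\dot\eta v$.

First take $\eta=0$ before $r/8$ and $\eta=1$ after $r/4$. By \eqref{low} and the definition of $[\,\cdot\,]$ at the scales $r$, $r/2$, $r/4$, we have $\|F\|_{L^1(0,r;L^2)}\lesssim r^{1/2}\mathfrak m$. Hence $\|v(t)\|\lesssim r^{1/2}\mathfrak m$ on $[r/4,r]$.

Next take $\eta=0$ before $r/4$ and $\eta=1$ after $r/2$. Now $\|F\|_{L^4(0,r;L^2)}\lesssim r^{-1/4}\mathfrak m$, and \eqref{mr} gives
\[
r^{1/4}\|\partial_tv\|_{L^4(r/2,r;L^2)}+r^{1/4}\|v\|_{L^4(r/2,r;\K)}+\|v\|_{C([r/2,r];L^\infty)}\lesssim\mathfrak m .
\]
We have $|w\tau'|\le|v'|+|v|/r$ and $w(x)=1$. Taking the supremum over $x$ and $r$ yields $\|\tau\|_Z\lesssim\mathfrak m$. The assertions on $Y$ follow from \eqref{lin} and $\|Y\|_{L^\infty}\lesssim\|Y\|+\|Y'\|_{L^\infty}$.
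\end{proof}

\section{The fixed point argument}\label{sec:fixed}

We now prove Theorem~\ref{thm:local}. Let $\sigma_*$ be the stress of $X_*$. By \eqref{tension}, $\Sigma(s,\cdot)$ has an inverse $\Phi(s,\cdot)$ on a ball of fixed radius around $\sigma_*(s)$. It has two uniformly bounded derivatives, and $\partial_\sigma\Phi(s,\sigma_*(s))=B(s)^{-1}$.

Given $\eps$, choose a piecewise linear interpolant $\bar\sigma\in\K$ of $\sigma_*$, and then $T\le1$, so that
\begin{equation}\label{choice}
\|\bar\sigma-\sigma_*\|_{L^\infty}\le\eps,\qquad T^{1/2}\|\bar\sigma'\|\le\eps .
\end{equation}
Write $X=X_*+Y$ and $\sigma=\bar\sigma+\tau$. The equations $\partial_tX=U_X\sigma$ and $X'=\Phi(s,\sigma)$ take the form \eqref{lin}, with $Y_0=X_0-X_*$ and
\begin{equation}\label{Rg}
R=\Phi(s,\bar\sigma+\tau)-X_*'-B^{-1}\tau,\qquad g=(U_X-U_*)\tau+U_X\bar\sigma .
\end{equation}

\subsection{Existence}
We work with pairs $(Y,\tau)\in C((0,T];\W)\times Z_T$ and the norm $\sup_t\|Y\|_\W+\|\tau\|_Z$. Let $\mathcal F$ send such a pair to the solution of \eqref{lin} with $R$ and $g$ given by \eqref{Rg}. Take two pairs in the ball of small radius $\delta_0\ge\eps$. We have
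\begin{align*}
\partial_t(R_1-R_2)&=\big(\partial_\sigma\Phi(\sigma_1)-B^{-1}\big)\partial_t(\tau_1-\tau_2)+\big(\partial_\sigma\Phi(\sigma_1)-\partial_\sigma\Phi(\sigma_2)\big)\partial_t\tau_2,\\
g_1-g_2&=(U_{X_1}-U_{X_2})(\bar\sigma+\tau_1)+(U_{X_2}-U_*)(\tau_1-\tau_2).
\end{align*}
By the mean value theorem, Lemma~\ref{lem:force} and \eqref{choice},
\[
\|R_1-R_2\|_{L^\infty_{t,s}}+[\partial_t(R_1-R_2)]+\|g_1-g_2\|_N\lesssim\delta_0\Big(\sup_t\|Y_1-Y_2\|_\W+\|\tau_1-\tau_2\|_Z\Big).
\]
By Proposition~\ref{prop:lin}, we can fix $\delta_0$ so that $\mathcal F$ has Lipschitz constant $1/2$ on this ball. At the zero pair, $R$ is independent of time and $\mathfrak m\lesssim\eps$. So for small $\eps$, the map $\mathcal F$ preserves the ball and has a unique fixed point in it, of norm at most $C_0\eps$. This fixed point is a solution.

Since $\mathcal F$ is affine in $Y_0$, Proposition~\ref{prop:lin} also gives \eqref{lip}. Taking $r=T$ in $[\tau']$, we note for later use that
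\begin{equation}\label{later}
\|\sigma\|_{L^4(T/2,T;\K)}\le C(\eps).
\end{equation}

\subsection{Uniqueness}
Condition \eqref{choice} persists when $T$ is decreased, so we may assume $T'=T$. Let $X$ be any solution with $\sup_t\|X(t)-X_*\|_\W\le\delta_1$, where $\eps\le\delta_1$ and $\delta_1$ is small. Then $\tau=\sigma-\bar\sigma$ satisfies $\|\tau\|_{L^\infty_{t,s}}\lesssim\delta_1$ and
\[
\partial_t\tau=-\widetilde BM_X(\bar\sigma+\tau),\qquad\widetilde B=\partial_\xi\Sigma(s,X').
\]
Let $\eta$ be the second cutoff in Step 3 above, and put $v=\eta w\tau$. By \eqref{comm} and \eqref{choice},
\[
\partial_tv+Av=(A-\widetilde BM_X)v+F,\qquad\|F\|\lesssim r^{-1}\|w\tau\|+\|\bar\sigma'\|\lesssim r^{-1/2}\delta_1 .
\]
Lemma~\ref{lem:kernel} gives $\|(A-\widetilde BM_X)v\|\lesssim\delta_1\|v\|_\K$. Since $v\in L^4(0,r;\K)$, this term can be absorbed in \eqref{mr}, and we obtain $\|\tau\|_Z\lesssim\delta_1$.

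Fix $\delta_1$ so small that $(X-X_*,\tau)$ lies in the ball of radius $\delta_0$. By the uniqueness in Proposition~\ref{prop:lin}, this pair is a fixed point of $\mathcal F$. It is therefore the solution constructed above. We take $\eps_0=\delta_1/C_0$.

If $X_0=X_*$, then $\eps$ can be taken arbitrarily small, so the solution is continuous in $\W$ at $t=0$. Solutions are regular and continuous in $\W$ at positive times. Hence local uniqueness propagates forward, and maximal solutions are well defined. Finally, suppose that $X(t_n)$ converges to a regular configuration as $t_n$ tends to a finite lifespan. Using that configuration as reference, we can restart at $t_n$ for a time independent of $n$, which contradicts maximality. This proves Theorem~\ref{thm:local}.\qed

\section{Analysis of the long-time behavior}\label{sec:long}

\subsection{Energy and areas}
Let $X_*$ be regular and $X\in\B$. Extend $(X-X_*)\circ X_*^{-1}$ to a map with small Lipschitz constant that vanishes outside $\Omega$. Adding the identity gives an orientation-preserving bi-Lipschitz map of $\Omega$ that carries the cells of $X_*$ to those of $X$. So the signs $\chi_j$ are constant on $\B$, and Green's formula gives
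\[
a_j(X)=\text{const}+\frac12\int_I\chi_j\,X\wedge X',\qquad Da_j(X)h=\ip{n_j}h,\qquad D^2a_j[h,h]=\int_I\chi_j\,h\wedge h' .
\]
Also $DE(X)h=\ip\sigma{h'}$ and $D^2E(X_*)[h,h]=\ip{Bh'}{h'}$. Both $E$ and $a$ are invariant under rigid motions of a component that fix its anchors. Hence $DE(X)$ and $Da(X)$ vanish on $\mathfrak r(X)$.

Along a solution, \eqref{flux} and \eqref{ell} give
\begin{equation}\label{energy}
\frac d{dt}a(X)=0,\qquad\frac d{dt}E(X)=-\D,\qquad\D:=\ip{M_X\sigma}\sigma=\int_\Omega|\nabla u|^2 .
\end{equation}
For the solutions of Theorem~\ref{thm:local} we have $a(X(t))=a(X_0)$, since $X(t)\to X_0$ in $L^2$ with bounded derivatives.

By \eqref{ker}, $X_*$ is an equilibrium exactly when $\sigma_*\in\K$ and $\sigma_*'=-\sum_jp_{*j}n_j$ for some $p_*\in\R^m$. This is the identity $DE(X_*)=p_*\cdot Da(X_*)$. On an edge it reads $\sigma_*'=P_eX_*'^\perp$ with $P_e=\sum_jp_{*j}\chi_j$. So $|\sigma_*|=\T_e$ is constant, and the edge has constant curvature $P_e/\T_e$.

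In the next two results, $X_*$ is an equilibrium and $X\in\B$ has stress $\sigma\in\K$.

\begin{lemma}\label{lem:gap}
There is $p\in\R^m$ with $|p-p_*|\lesssim\|X-X_*\|_\W$ such that
\[
\|DE(X)-p\cdot Da(X)\|_{\HH^*}+\|U_X\sigma\|\lesssim\D^{1/2}.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:kernel} and the resolvent identity, $(M_X+1)^{-1}$ and $(M_*+1)^{-1}$ differ by $O(\|X-X_*\|_\W)$ in operator norm. By \eqref{ker}, the kernels of $M_X$ and $M_*$ have the same dimension. Hence the first positive eigenvalue of $M_X$ is bounded below on $\B$.

Let $\varphi$ be the orthogonal projection of $\sigma$ onto $\ker M_X$, with $\varphi'=-\sum_jp_jn_j$. Then $\|\sigma-\varphi\|\lesssim\D^{1/2}$, and
\[
DE(X)h-p\cdot Da(X)h=\ip{\sigma-\varphi}{h'},\qquad U_X\sigma=U_X(\sigma-\varphi).
\]
This proves the inequality. The function $\sigma_*+\sum_jp_{*j}\chi_j(X-X_*)^\perp$ also lies in $\ker M_X$, so $\|\sigma-\varphi\|\lesssim\|X-X_*\|_\W$. It follows that $(p-p_*)\cdot Da(X)=O(\|X-X_*\|_\W)$ in $\HH^*$. The linear independence of the $n_j$ gives the bound on $p-p_*$.
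\end{proof}

\subsection{The gradient inequality}

\begin{proposition}\label{prop:loj}
If $\B$ is small enough, the following hold.
\begin{enumerate}
\item[(i)] If $\T$ is analytic, there is $\theta\in(0,1/2]$ such that $|E(X)-E(X_*)|^{1-\theta}\lesssim\D^{1/2}$ whenever $a(X)=a(X_*)$.
\item[(ii)] If $X_*$ is strictly stable, there is a function $\bar E(b)=E(X_*)+O(|b-a(X_*)|)$ such that $0\le E(X)-\bar E(a(X))\lesssim\D$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mathbb Y=\HH\times\R^m$ and $\mathbb X=\W\times\R^m$. We give $\HH$ the inner product $\ip{Bh'}{k'}+\ip hk$. For $b$ near $b_*=a(X_*)$ and $z=(h,q)$ near $0$ in $\mathbb X$, define
\[
L_b(z)=E(X_*+h)-(p_*+q)\cdot\big(a(X_*+h)-b\big).
\]
Let $\nabla L_b$ be its gradient in $\mathbb Y$. Then $\nabla L_b=\nabla L_{b_*}+(0,b-b_*)$ and $\nabla L_{b_*}(0)=0$.

If $v\in\HH$ represents the functional $k\mapsto\ip\varsigma{k'}+\ip fk$, then $Bv'-\varsigma\in\K$ has derivative $v-f$. So $(\varsigma,f)\mapsto v$ is bounded from $L^\infty\times L^2$ to $\W$, and it is compact in $f$. Consequently $\nabla L_b$ is a $C^1$ map into $\mathbb X$, analytic if $\T$ is. Its derivative $J(z)$ extends to a bounded operator on $\mathbb Y$ that depends continuously on $z\in\mathbb X$. Moreover $J(0)$ is symmetric, and $J(0)-\mathrm{Id}$ is compact from $\mathbb Y$ to $\mathbb X$.

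Thus $\mathbb K=\ker J(0)$ is a finite-dimensional subspace of $\mathbb X$. If $\Pi$ is the orthogonal projection onto it, then $J(0)+\Pi$ is invertible on both $\mathbb X$ and $\mathbb Y$. Hence $\Psi_b=\nabla L_b+\Pi$ is a local diffeomorphism of $\mathbb X$. On a small ball of $\mathbb X$ it is also bi-Lipschitz for the norm of $\mathbb Y$. For small $\zeta\in\mathbb K$ put $\gamma_b(\zeta)=L_b(\Psi_b^{-1}\zeta)$.

Take $b=a(X)$ and $z=(X-X_*,p-p_*)$, with $p$ from Lemma~\ref{lem:gap}. Then $L_b(z)=E(X)$ and $\|\nabla L_b(z)\|_{\mathbb Y}\lesssim\D^{1/2}$. Let $\zeta=\Pi z$ and $\bar z=\Psi_b^{-1}\zeta$. Since $\Psi_b(z)-\Psi_b(\bar z)=\nabla L_b(z)$, we have $\|z-\bar z\|_{\mathbb Y}\lesssim\|\nabla L_b(z)\|_{\mathbb Y}$. As $\nabla L_b$ is Lipschitz in $\mathbb Y$, this yields
\begin{equation}\label{red}
|E(X)-\gamma_b(\zeta)|\lesssim\|\nabla L_b(z)\|_{\mathbb Y}^2,\qquad|\nabla\gamma_b(\zeta)|\lesssim\|\nabla L_b(\bar z)\|_{\mathbb Y}\lesssim\|\nabla L_b(z)\|_{\mathbb Y}.
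\end{equation}

(i) The function $\gamma_{b_*}$ is analytic, and $\gamma_{b_*}(0)=E(X_*)$. \L ojasiewicz's inequality \cite{Lo} gives $\theta\in(0,1/2]$ with $|\gamma_{b_*}(\zeta)-\gamma_{b_*}(0)|^{1-\theta}\lesssim|\nabla\gamma_{b_*}(\zeta)|$ near $0$. Combine this with \eqref{red} and the boundedness of $\nabla L_b(z)$.

(ii) We first show that $\mathbb K=\mathfrak r(X_*)\times\{0\}$. Differentiating the invariance under rigid motions gives the inclusion $\supset$. Conversely, if $(h,q)\in\mathbb K$, then $Da(X_*)h=0$ and $Q[h,\cdot]=q\cdot Da(X_*)$. Thus $Q[h]=0$, so $h\in\mathfrak r(X_*)$ by \eqref{Q}, and then $q=0$.

Let $\zeta\in\mathbb K$ be any small vector, and write $\bar z=\Psi_b^{-1}\zeta=(\bar X-X_*,\bar p-p_*)$. Then $\nabla L_b(\bar z)=\zeta-\Pi\bar z=(k,0)$ with $k\in\mathfrak r(X_*)$. Let $\bar k\in\mathfrak r(\bar X)$ be the same rigid velocity field evaluated along $\bar X$. By invariance, $k$ is orthogonal to $\bar k$, while $\|\bar k-k\|_\HH\le\frac12\|k\|_\HH$. So $k=0$. Hence $\bar z$ is a critical point of $L_b$, and $\gamma_b$ is a constant $\bar E(b)$. Since $\Psi_b^{-1}(0)=O(|b-b_*|)$, we have $\bar E(b)=E(X_*)+O(|b-b_*|)$. The upper bound now follows from \eqref{red}.

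For the lower bound, return to $\zeta=\Pi z$ and put $h=X-\bar X$. Criticality gives $\Pi\bar z=\Pi z$ and $a(\bar X)=a(X)$. Thus $h$ is orthogonal to $\mathfrak r(X_*)$, and $|Da(X_*)h|=o(1)\|h\|_\HH$, where $o(1)$ tends to zero with the radius of $\B$. The form $Q$ is a compact perturbation of the squared norm. By \eqref{Q} it is therefore coercive on $\ker Da(X_*)\cap\mathfrak r(X_*)^\perp$. Taylor's formula for $E-\bar p\cdot a$ at $\bar X$ gives
\[
E(X)-\bar E(b)=\tfrac12Q[h]+o(1)\|h\|_\HH^2\ge0 .\qedhere
\]
\end{proof}

\subsection{Convergence}
We need one interpolation inequality. Let $X,\widetilde X\in\B$ have stresses bounded in $\K$. Since $\partial_\xi\Sigma$ is uniformly positive, \eqref{ibp} gives
\[
\|\sigma-\widetilde\sigma\|^2\lesssim\ip{\sigma-\widetilde\sigma}{(X-\widetilde X)'}\lesssim\|X-\widetilde X\| .
\]
Together with \eqref{agmon}, this yields
\begin{equation}\label{interp}
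\|X-\widetilde X\|_\W\lesssim\|X-\widetilde X\|^{1/4}.
\end{equation}

\begin{lemma}\label{lem:trap}
Let $X_*$ be an equilibrium, and let $X$ be the maximal solution with datum $X_0$, where $\eps=\|X_0-X_*\|_\W$. Suppose that there are $\theta\in(0,1/2]$ and a constant $\bar E=E(X_*)+O(\eps)$ such that, as long as $X$ stays in $\B$,
\[
\mathcal E(t):=E(X(t))-\bar E\ge0,\qquad\mathcal E^{1-\theta}\lesssim\D^{1/2}\quad\text{for a.e. }t .
\]
If $\eps$ is small enough, then $X$ is global, $\sup_t\|X(t)-X_*\|_\W\lesssim\eps^{\theta/4}$, and $X(t)$ converges in $\W$ to an equilibrium $X_\infty$. If $\theta=1/2$, then $\|X(t)-X_\infty\|_\W\lesssim\eps^{1/8}e^{-ct}$.
\end{lemma}

\begin{proof}
Let $T$ be the time given by Theorem~\ref{thm:local} for $\eps_0$. Choose $\eps_1\le\eps_0$ so that $\B$ contains the ball of radius $C_0\eps_1$. We apply \eqref{lip} with the stationary solution $X_*$. It shows that data within $\eps_1$ of $X_*$ stay in $\B$ for time $T$, and that $\mathcal E\lesssim\eps$ on $(0,T]$.

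As long as $X$ stays in $\B$ and $\mathcal E>0$, \eqref{energy} and Lemma~\ref{lem:gap} give
\[
-\frac d{dt}\mathcal E^\theta=\theta\,\mathcal E^{\theta-1}\D\gtrsim\D^{1/2}\gtrsim\|\partial_tX\| .
\]
If $\mathcal E$ reaches zero, then $\D=0$ and the solution is stationary from that time on. In either case,
\begin{equation}\label{length}
\int_t^{t'}\|\partial_tX\|\lesssim\mathcal E(t)^\theta\lesssim\eps^\theta\qquad(0<t<t').
\end{equation}

Set $t_0=0$. Suppose that $X$ stays in $\B$ up to time $t_n$ and that $\|X(t_n)-X_*\|_\W\le\eps_1$. Then $X$ exists and stays in $\B$ up to time $t_n+T$. By \eqref{later} there is $t_{n+1}\in(t_n+T/2,t_n+T)$ with $\|\sigma(t_{n+1})\|_\K\lesssim1$. By \eqref{length} and \eqref{interp},
\[
\|X(t_{n+1})-X_*\|_\W\le C\eps^{\theta/4}\le\eps_1
\]
if $\eps$ is small, where $C$ is independent of $n$. By induction $X$ is global, and \eqref{lip} gives the uniform bound.

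Again by \eqref{length} and \eqref{interp}, $X(t_n)$ converges in $\W$ to some $X_\infty$, and $\|X(t_n)-X_\infty\|_\W\lesssim\mathcal E(t_n)^{\theta/4}$ for $n\ge1$. By \eqref{lip}, the solution with datum $X_\infty$ is the limit of $X(t_n+\cdot)$. By \eqref{length} this limit is constant, so $X_\infty$ is an equilibrium. A last use of \eqref{lip} gives
\[
\sup_{t_n\le t\le t_n+T}\|X(t)-X_\infty\|_\W\lesssim\|X(t_n)-X_\infty\|_\W\to0 .
\]
If $\theta=1/2$, then $\dot{\mathcal E}\le-c\,\mathcal E$, which gives the stated rate.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:exp} and~\ref{thm:analytic}]
Theorem~\ref{thm:exp} follows from Proposition~\ref{prop:loj}(ii) and Lemma~\ref{lem:trap}, with $\bar E=\bar E(a(X_0))$ and $\theta=1/2$. Theorem~\ref{thm:analytic}(i) follows from Proposition~\ref{prop:loj}(i) and Lemma~\ref{lem:trap}, with $\bar E=E(X_*)$.

For Theorem~\ref{thm:analytic}(ii), let $X(t_n)\to X_*$ with $t_n\to\infty$ and $X_*$ regular. Then $E(X(t))$ decreases to $E(X_*)$. By \eqref{lip}, the solution with datum $X_*$ has constant energy. So its velocity vanishes, and $X_*$ is an equilibrium. The signs $\chi_j$ are locally constant, hence constant along $X$, and \eqref{energy} gives $a(X(t))=a(X_*)$. Lemma~\ref{lem:trap} now applies with datum $X(t_n)$ for large $n$. It gives convergence, and the limit must be $X_*$.
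\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
(a) All the $P_e$ vanish, so $Q[h]=\ip{Bh'}{h'}$. This is positive unless $h$ is constant on each component, in which case $h\in\mathfrak r(X_*)$.

(b) By (a), we may assume that the string is an arc of radius $\varrho$ or a circle, with constant tension $\T_0$. Parametrize it counterclockwise by the polar angle $\vartheta\in[0,\alpha]$, where $\alpha<2\pi$ for an arc and $\alpha=2\pi$ for a circle. Let $h_n$ and $h_t$ be the radial and angular components of $h$, and let a dot denote $d/d\vartheta$. We have $P_e=\T_0/\varrho$ and
\[
(\dot h_n-h_t)^2-h\wedge\dot h=\dot h_n^2-h_n^2-\frac d{d\vartheta}(h_nh_t).
\]
Hence, by \eqref{B},
\[
Q[h]=\int_I\partial_\lambda\T\,(h'\cdot\mathbf t)^2\,ds+\frac{\T_0}\varrho\int_0^\alpha(\dot h_n^2-h_n^2)\,d\vartheta .
\]
The area constraint is $\int h_n\,d\vartheta=0$. For an arc, extend $h_n$ by zero to $[0,2\pi]$. Wirtinger's inequality gives $Q[h]\ge0$. Equality forces $h_n$ to be a first harmonic and $\dot h_t+h_n=0$. For an arc, $h_n$ vanishes on an interval, so $h_n=0$. Then $h_t$ is constant, and it is zero at the anchors. For a circle, these conditions say that $h\in\mathfrak r(X_*)$.

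Finally, at an equilibrium $\T(s,|X_*'(s)|)=\T_e$ on the edge $e$. Since $\T$ increases with $\lambda$,
\[
E(X)-E(X_*)\ge\sum_e\T_e\int_e\big(|X'|-|X_*'|\big)\,ds .
\]
So a local minimizer of the weighted length at fixed areas is also one of $E$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{CS} S. Cameron and R. M. Strain, \emph{Critical local well-posedness for the fully nonlinear Peskin problem}, Comm. Pure Appl. Math. 77 (2024).
\bibitem{CHN} K. Chen, R. Hu and Q.-H. Nguyen, \emph{Schauder-type estimates and well-posedness for nonlocal quasilinear evolution equations in fluid dynamics}, arXiv:2604.10682.
\bibitem{CN} K. Chen and Q.-H. Nguyen, \emph{The Peskin problem with $\dot B^1_{\infty,\infty}$ initial data}, SIAM J. Math. Anal. 55 (2023), 6262--6304.
\bibitem{Ch} R. Chill, \emph{On the \L ojasiewicz--Simon gradient inequality}, J. Funct. Anal. 201 (2003), 572--601.
\bibitem{CDM} R. R. Coifman, G. David and Y. Meyer, \emph{La solution des conjectures de Calder\'on}, Adv. Math. 48 (1983), 144--148.
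\bibitem{CMM} R. R. Coifman, A. McIntosh and Y. Meyer, \emph{L'int\'egrale de Cauchy d\'efinit un op\'erateur born\'e sur $L^2$ pour les courbes lipschitziennes}, Ann. of Math. 116 (1982), 361--387.
\bibitem{DS} A. Dall'Acqua and G. Sweers, \emph{Estimates for Green function and Poisson kernels of higher-order Dirichlet boundary value problems}, J. Differential Equations 205 (2004), 466--487.
\bibitem{dS} L. de Simon, \emph{Un'applicazione della teoria degli integrali singolari allo studio delle equazioni differenziali lineari astratte del primo ordine}, Rend. Sem. Mat. Univ. Padova 34 (1964), 205--223.
\bibitem{FKV} E. B. Fabes, C. E. Kenig and G. C. Verchota, \emph{The Dirichlet problem for the Stokes system on Lipschitz domains}, Duke Math. J. 57 (1988), 769--793.
\bibitem{FM} P. M. N. Feehan and M. Maridakis, \emph{\L ojasiewicz--Simon gradient inequalities for analytic and Morse--Bott functions on Banach spaces}, J. Reine Angew. Math. 765 (2020), 35--67.
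\bibitem{FABHZ} J. Foisy, M. Alfaro, J. Brock, N. Hodges and J. Zimba, \emph{The standard double soap bubble in $\R^2$ uniquely minimizes perimeter}, Pacific J. Math. 159 (1993), 47--59.
\bibitem{Ga} G. P. Galdi, \emph{An introduction to the mathematical theory of the Navier--Stokes equations: steady-state problems}, 2nd ed., Springer, 2011.
\bibitem{GH} E. Garc\'ia-Ju\'arez and S. V. Haziot, \emph{Critical well-posedness for the 2D Peskin problem with general tension}, arXiv:2311.10157.
\bibitem{GHKMZ} E. Garc\'ia-Ju\'arez, S. V. Haziot, P.-C. Kuo, Y. Mori and H. Zhou, \emph{On the global asymptotic stability for the 3D Peskin problem at critical regularity}, arXiv:2607.11731.
\bibitem{GMS} E. Garc\'ia-Ju\'arez, Y. Mori and R. M. Strain, \emph{The Peskin problem with viscosity contrast}, Anal. PDE 16 (2023), 785--838.
\bibitem{KS} A. T. Kandalam and D. Spirn, \emph{Anchored Peskin problem}, arXiv:2604.27219.
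\bibitem{KLP} Y. Kim, M.-C. Lai and C. S. Peskin, \emph{Numerical simulations of two-dimensional foam by the immersed boundary method}, J. Comput. Phys. 229 (2010), 5194--5207.
\bibitem{KL} H. Koch and T. Lamm, \emph{Geometric flows with rough initial data}, Asian J. Math. 16 (2012), 209--235.
\bibitem{Kr} Ju. P. Krasovski\u\i, \emph{Isolation of singularities of the Green's function}, Izv. Akad. Nauk SSSR Ser. Mat. 31 (1967), 977--1010.
\bibitem{LT} F.-H. Lin and J. Tong, \emph{Solvability of the Stokes immersed boundary problem in two dimensions}, Comm. Pure Appl. Math. 72 (2019), 159--226.
\bibitem{LM} J.-L. Lions and E. Magenes, \emph{Non-homogeneous boundary value problems and applications}, Vol. I, Springer, 1972.
\bibitem{Lo} S. \L ojasiewicz, \emph{Ensembles semi-analytiques}, IH\'ES notes, 1965.
\bibitem{MNPS} C. Mantegazza, M. Novaga, A. Pluda and F. Schulze, \emph{Evolution of networks with multiple junctions}, arXiv:1611.08254.
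\bibitem{MW} M. Mitrea and M. Wright, \emph{Boundary value problems for the Stokes system in arbitrary Lipschitz domains}, Ast\'erisque 344 (2012).
\bibitem{MRS} Y. Mori, A. Rodenberg and D. Spirn, \emph{Well-posedness and global behavior of the Peskin problem of an immersed elastic filament in Stokes flow}, Comm. Pure Appl. Math. 72 (2019), 887--980.
\bibitem{Pe} C. S. Peskin, \emph{The immersed boundary method}, Acta Numer. 11 (2002), 479--517.
\bibitem{Si} L. Simon, \emph{Asymptotics for a class of non-linear evolution equations, with applications to geometric problems}, Ann. of Math. 118 (1983), 525--571.
\bibitem{TW} J. Tong and D. Wei, \emph{Geometric properties of the 2-D Peskin problem}, arXiv:2304.09556.
\bibitem{Wi} W. Wichiramala, \emph{Proof of the planar triple bubble conjecture}, J. Reine Angew. Math. 567 (2004), 1--49.
\bibitem{Zh} H. Zhou, \emph{Open inextensible filaments in planar Stokes flow: well-posedness, endpoint asymptotics, and straightening}, arXiv:2609.10480.
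\end{thebibliography}

\end{document}
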